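\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hfg}{\widehat{\fg}_{\mathrm{crit}}}
\newcommand{\cfg}{\check{\fg}}
\newcommand{\cfb}{\check{\fb}}
\newcommand{\cfn}{\check{\fn}}
\newcommand{\hG}{\check{G}}
\newcommand{\hN}{\check{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\hc}{\mathrm{hc}}
\newcommand{\bb}[1]{[\![#1]\!]}
\newcommand{\pp}[1]{(\!(#1)\!)}

\begin{document}

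\title{A short proof of the compatibility theorem for jet algebras and the Feigin--Frenkel centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a complex simple Lie algebra and let $\fg_n=\fg[t]/t^n$. A theorem of Kamgarpour says that the critical level module induced from a $\fg_n$-module with a central character is supported on the opers whose higher residue is prescribed by that character. We prove this for all $\fg$ and all $n\geq 1$ using the substitution $x\otimes f(t)\mapsto -x\otimes f(t-z)$. It computes the leading terms of a Segal--Sugawara field on an induced module, and the result is evaluated directly on a highest weight vector. Generalized Wakimoto modules and principal symbols are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At the critical level, the centre of an affine Kac--Moody algebra is the algebra of functions on opers for the Langlands dual group. Every smooth representation therefore has a support in the space of opers. The first examples with irregular support are induced from the jet algebras $\fg_n$. Kamgarpour \cite{Kam} showed that, for these, the $n$ leading terms of the oper are dictated by the action of the centre of $U(\fg_n)$.

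His proof passes through a new family of Wakimoto modules. In this note we replace them by an explicit anti-homomorphism with values in $U(\fg_n)[z^{-1}]$. Apart from the normal forms of Kostant and Drinfeld--Sokolov, the only results we assume are the two isomorphisms that the theorem compares. We begin by stating them with their normalizations.

\ssec{Recollections on the two centres}

\sssec{Notation}
Let $\fg=\fn^-\oplus\fh\oplus\fn$ be a complex simple Lie algebra with Weyl group $W$ and exponents $1=d_1\leq\dots\leq d_\ell$. Put $\fb=\fh\oplus\fn$, and let $\rho$ be half the sum of the positive roots. Let $\cfg$ be the Langlands dual algebra, with Borel subalgebra $\cfb=\fh^*\oplus\cfn$. Let $\hG$ be its adjoint group and $\hN\subset\hG$ the subgroup with Lie algebra $\cfn$. Then $\rho$ is a cocharacter $a\mapsto a^\rho$ of $\hG$, and it defines the principal grading of $\cfg$.

Fix a principal $\mathfrak{sl}_2$-triple $\{p_{-1},2\rho,p_1\}$ in $\cfg$. Extend $p_1$ to a basis $p_1,\dots,p_\ell$ of its centralizer, with $p_j$ of degree $d_j$. The span of the $p_j$ is a complement to $[p_{-1},\cfn]$ in $\cfb$. By Kostant \cite{Kos}, we may choose coordinates $\fh^*/W\simeq\bC^\ell$ in which the adjoint quotient $P:\cfg\to\fh^*/W$ satisfies
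\begin{equation}\label{eq:P}
P\Big(p_{-1}+\sum_j c_jp_j\Big)=(c_1,\dots,c_\ell).
\end{equation}
For $\lambda\in\fh^*$ we have $P(p_{-1}+\lambda)=P(\lambda)$, because $a^\rho$ fixes $\lambda$ and rescales $p_{-1}$.

We write $x_m=x\otimes t^m$ for $x\in\fg$, and $\partial^{(k)}=\partial_z^k/k!$. The letter $t$ is reserved for the loop variable of $\fg$; on the dual side the coordinate is called $z$.

\sssec{Jet algebras}
Fix $n\geq1$. For a subalgebra $\fa\subseteq\fg$, put $\fa_n=\fa[t]/t^n$ and $\fa_{<0}=t^{-1}\fa[t^{-1}]$. The jet space $(\fh^*/W)_n$ is the affine space $(\bC[z]/z^n)^\ell$. We encode $\Lambda\in\fh_n^*$ by the series $\Lambda(z)\in\fh^*[z^{-1}]$ with
\[
\langle\Lambda(z),h\rangle=\sum_{m=0}^{n-1}\Lambda(h_m)z^{-m-1},\qquad h\in\fh.
\]
The canonical map $\varpi:\fh_n^*\to(\fh^*/W)_n$ and the weight $\rho_n\in\fh_n^*$ are given by
\[
\varpi(\Lambda)=P\big(z^n\Lambda(z)\big)\bmod z^n,\qquad \rho_n(z)=n\rho/z.
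\]
Let $M(\Lambda)=\Ind_{\fb_n}^{\fg_n}\Lambda$ be the Verma module, with highest weight vector $w_\Lambda$, and let $\cZ(\fg_n)$ be the centre of $U(\fg_n)$. The Harish-Chandra isomorphism for $\fg_n$, normalized as in \cite[\S1.3.2]{Kam}, is the following.

\begin{thm}[\cite{RT}, \cite{Geo}]\label{t:HC}
There is an isomorphism $\cZ(\fg_n)\simeq\bC[(\fh^*/W)_n]$ under which $\cZ(\fg_n)$ acts on each $M(\Lambda)$ by evaluation at $\varpi(\Lambda+\rho_n)$.
\end{thm}

\sssec{Opers}
Gauge transformations act by $g\cdot(\partial_z+A)=\partial_z+\mathrm{Ad}_gA-(\partial_zg)g^{-1}$. The ind-scheme $\Op$ of $\hG$-opers on the punctured disk classifies the operators
\[
\nabla=\partial_z+p_{-1}+x(z),\qquad x(z)\in\cfb\pp{z},
\]
modulo $\hN\pp{z}$. Each class has exactly one representative $\partial_z+p_{-1}+\sum_jv_j(z)p_j$; see \cite{DS} or \cite[Lemma 4.2.2]{Fr2}. Thus $\bC[\Op]$ is the completed polynomial algebra on the coefficients of the Laurent series $v_j$. We write $v_j(\nabla)\in\bC\pp{z}$ for the value of $v_j$ at $\nabla$.

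\sssec{Fields}
Let $\hfg=\fg\pp{t}\oplus\bC\mathbf{1}$ be the affine algebra at the critical level, and let $\cZ(\hfg)$ be the centre of its completed enveloping algebra, in which $\mathbf{1}=1$. We identify the vacuum module with $U(\fg_{<0})$, graded by $\deg x_{-k}=k$. To each $A\in U(\fg_{<0})$ is attached a field $Y(A,z)$, which acts on every smooth module. It is linear in $A$, and is determined by $Y(1,z)=1$ and
\begin{equation}\label{eq:Y}
Y(x_{-k}B,z)=\big(\partial^{(k-1)}x_+(z)\big)\,Y(B,z)+Y(B,z)\,\big(\partial^{(k-1)}x_-(z)\big),\qquad k\geq1,
\end{equation}
where $x_+(z)=\sum_{m<0}x_mz^{-m-1}$ and $x_-(z)=\sum_{m\geq0}x_mz^{-m-1}$; see \cite[Chapter 2]{Fr2}.

\sssec{The Feigin--Frenkel isomorphism}
If $A\in U(\fg_{<0})$ has $\fh$-weight zero, then by the PBW theorem there is a unique $\hc(A)\in U(\fh_{<0})$ such that
\begin{equation}\label{eq:hc}
A-\hc(A)\in\fn_{<0}\,U(\fg_{<0}).
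\end{equation}
An element $Q\in U(\fh_{<0})$ can be evaluated at $b\in\fh^*\pp{z}$ by substituting $\partial^{(k-1)}\langle b,h\rangle$ for $h_{-k}$. We denote the result by $Q[b]\in\bC\pp{z}$.

\begin{thm}[{\cite{FF}, \cite[\S\S4.3, 8.3]{Fr2}}]\label{t:FF}
There are an isomorphism of topological algebras $\cZ(\hfg)\simeq\bC[\Op]$ and $\fg\bb{t}$-invariant vectors $S_j\in U(\fg_{<0})$, homogeneous of degree $d_j+1$, such that for $j=1,\dots,\ell$:
\begin{enumerate}
\item[(i)] the coefficients of $Y(S_j,z)$ are central, and $Y(S_j,z)$ corresponds to $v_j(z)$;
\item[(ii)] $\hc(S_j)[b]=v_j(\partial_z+p_{-1}-b)$ for every $b\in\fh^*\pp{z}$.
\end{enumerate}
\end{thm}

Part (ii) records how the isomorphism is constructed, by means of the Miura transformation. It concerns only the vacuum module and does not involve $n$. For the formulation in terms of $\hc$, compare \cite[\S2]{MM}. In \S\ref{ss:normalization} we check that it agrees with the formulation used in \cite{Fr2} and \cite{Kam}.

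\ssec{Kamgarpour's theorem}

\sssec{Residues}
The scheme $\Op^{\ord_n}$ of Beilinson and Drinfeld \cite[\S3.8]{BD} classifies the operators
\begin{equation}\label{eq:sing}
\nabla=\partial_z+z^{-n}\big(p_{-1}+x(z)\big),\qquad x(z)\in\cfb\bb{z},
\end{equation}
modulo $\hN\bb{z}$. The gauge transformation $z^{-n\rho}$ maps it to $\Op$. Following \cite{Kam}, set
\[
\Res_n(\nabla)=P\big(p_{-1}+x(z)\big)\bmod z^n\ \in\ (\fh^*/W)_n.
\]
This depends only on the class of $\nabla$, since modulo $z^n$ the group $\hN\bb{z}$ acts on $p_{-1}+x(z)$ by conjugation. Let $\Op^{\ord_n,\chi}$ be the scheme-theoretic fibre of $\Res_n$ over $\chi$.

\sssec{}
For a $\fg_n$-module $V$, let $\bM(V)=\Ind_{\fg\bb{t}\oplus\bC\mathbf{1}}^{\hfg}V$, where $\fg\bb{t}$ acts through $\fg_n$ and $\mathbf{1}$ acts by $1$. We regard $V$ as a subspace of $\bM(V)$. Here is the result to be proved.

\begin{thm}[{\cite[Theorem 4]{Kam}}]\label{t:main}
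Let $\Lambda\in\fh_n^*$, and let $V$ be any $\fg_n$-module with central character $\varpi(\Lambda)$. Then the action of $\cZ(\hfg)\simeq\bC[\Op]$ on $\bM(V)$ factors through $\bC[\Op^{\ord_n,\varpi(-\Lambda)}]$.
\end{thm}

\ssec{The substitution map}

\sssec{}
Expanding in powers of $t$ modulo $t^n$, the rule $x\otimes f(t)\mapsto-x\otimes f(t-z)$ defines a map $\fg_{<0}\to\fg_n[z^{-1}]$. It reverses brackets, because of the sign. Hence it extends to an \emph{anti-homomorphism}
\begin{equation}\label{eq:Phi}
\Phi:U(\fg_{<0})\to U(\fg_n)[z^{-1}],\qquad
\Phi(x_{-k})=\partial^{(k-1)}\sum_{m=0}^{n-1}x_mz^{-m-1}.
\end{equation}
We need two properties of $\Phi$. The first comes from the fact that it respects triangular decompositions.

\begin{lem}\label{l:Verma}
For every $\Lambda\in\fh_n^*$, we have $\Phi(S_j)\,w_\Lambda=v_j\big(\partial_z+p_{-1}-\Lambda(z)\big)\,w_\Lambda$.
\end{lem}

The second says that $\Phi$ computes the most singular terms of any field on $V$.

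\begin{prop}\label{p:poles}
Let $A\in U(\fg_{<0})$ be homogeneous of degree $d$. Then $z^{nd}\Phi(A)\in U(\fg_n)[z]$, and for every $\fg_n$-module $V$ and every $w\in V$,
\[
z^{nd}\,Y(A,z)\,w\equiv z^{nd}\,\Phi(A)\,w\pmod{z^n\,\bM(V)\bb{z}}.
\]
\end{prop}

We deduce Theorem \ref{t:main} from these two statements in \S\ref{s:opers}, and prove them in \S\ref{s:Verma} and \S\ref{s:poles}.

\sssec{Earlier proofs}
The case $n=1$ of Theorem \ref{t:main} was proved by Frenkel \cite{Fr1}, using Wakimoto modules. For general $n$, Beilinson and Drinfeld showed that $\bM(V)$ is supported on $\Op^{\ord_n}$ \cite[Theorem 3.7.9]{BD}, and Feigin, Frenkel and Toledano Laredo treated the first term of the residue \cite[Theorem 5.6]{FFT}.

The only proof of the full statement that we know is that of \cite{Kam}. It first reduces to Verma modules, using the theorem of Beilinson and Drinfeld and the principal symbols of central elements. It then constructs generalized Wakimoto modules, finds their support, and maps $\bM(M(\Lambda))$ to them by a calculation with the free field formulas. In discussing the case $n=1$, Kamgarpour remarks that Wakimoto modules could be avoided in the light of \cite{FFT}, but he does not pursue this.

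We keep his idea of testing central elements of $U(\fg_n)$ on Verma modules. Proposition \ref{p:poles} replaces both the symbol argument and the theorem of Beilinson and Drinfeld, which it reproves. Lemma \ref{l:Verma} replaces all the work with generalized Wakimoto modules.

\sssec{Origin of the tools}
The map $\Phi$ is not new: it is the one-point case of the map that produces Gaudin Hamiltonians \cite{FFR}, \cite{Ryb}, \cite{FFT}. For $n=1$ it is a standard way of obtaining Casimir elements from Segal--Sugawara vectors \cite[\S6.5]{Mol}. Lemma \ref{l:Verma} is the analogue, for a pole of order $n$ and no Bethe roots, of the eigenvalue formula of \cite{FFR} and \cite{FFT} in the form given in \cite[Theorem 2.1]{MM}. Counting degrees to bound the poles of central fields is also a familiar device; see \cite{FFT} and \cite{CK}. Our contribution is to observe that these tools suffice for the whole theorem.

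\section{Higher residues in canonical coordinates}\label{s:opers}

\ssec{Equations for opers with a given residue}
Put
\[
u_j=z^{n(d_j+1)}v_j+\epsilon_j,\qquad\text{where}\quad
\epsilon_1=\tfrac{n(2-n)}{4}\,z^{2n-2}\quad\text{and}\quad\epsilon_j=0\ \text{ for } j>1.
\]
The coefficients $u_{j,k}$ of $u_j=\sum_ku_{j,k}z^k$ are again coordinates on $\Op$. The next lemma is a standard gauge calculation; compare \cite[\S3.8]{BD}, \cite[Proposition 4.2]{FFT} and \cite[\S2.1]{Kam}. We give it in full.

\begin{lem}\label{l:res}
The map $\Op^{\ord_n}\to\Op$ is an isomorphism onto the closed subscheme defined by $u_{j,k}=0$ for all $j$ and all $k<0$. On this subscheme, $\Res_n=(u_1,\dots,u_\ell)\bmod z^n$.
\end{lem}

\begin{proof}
We work with coefficients in an arbitrary commutative $\bC$-algebra. Let $y\in\cfn\bb{z}$ have principal degree $k+1$. Applying $\exp(y)$ to \eqref{eq:sing} adds $[y,p_{-1}]$ to the degree $k$ component of $x(z)$, and leaves the lower components unchanged. Doing this for $k=0,1,\dots$, we bring \eqref{eq:sing} to the form
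\[
\partial_z+z^{-n}\Big(p_{-1}+\sum_jc_jp_j\Big),
\]
where the $c_j$ are power series. By \eqref{eq:P}, the residue is $(c_1,\dots,c_\ell)\bmod z^n$. Applying $z^{-n\rho}$ gives
\[
\partial_z+p_{-1}+\frac{n\rho}{z}+\sum_jz^{-n(d_j+1)}c_jp_j.
\]
A further gauge transformation $\exp(ap_1)$ adds $2a\rho-(a^2+na/z+\partial_za)\,p_1$. For $a=-n/(2z)$, this is $-n\rho/z+\frac{n(n-2)}{4z^2}\,p_1$. We have reached the canonical representative, and we read off $u_j=c_j$. So the image in $\Op$ determines the class of \eqref{eq:sing}, and the tuples $(u_j)$ which occur are exactly the tuples of power series.
\end{proof}

\ssec{Proof of Theorem \ref{t:main}}

\sssec{}\label{sss:central}
View the $u_{j,k}$ as elements of $\cZ(\hfg)$, so that $u_j=z^{n(d_j+1)}Y(S_j,z)+\epsilon_j$. Define
\[
C_j=\sum_{k\geq0}C_{j,k}z^k:=z^{n(d_j+1)}\Phi(S_j)+\epsilon_j\ \in\ U(\fg_n)[z].
\]
By Proposition \ref{p:poles}, for every vector $w$ in every $\fg_n$-module we have
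\begin{equation}\label{eq:key}
u_{j,k}\,w=0\quad(k<0),\qquad\qquad u_{j,k}\,w=C_{j,k}\,w\quad(0\leq k<n).
\end{equation}
The $u_{j,k}$ commute with $\fg\bb{t}$. Applying \eqref{eq:key} to the faithful module $U(\fg_n)$, we conclude that $C_{j,k}\in\cZ(\fg_n)$ for $0\leq k<n$.

\sssec{}\label{sss:scalar}
Now let $V$ have central character $\varpi(\Lambda)$. By Theorem \ref{t:HC}, these central elements act on $V$ by the same scalars as on $M(\Lambda-\rho_n)$. By Lemma \ref{l:Verma}, $C_j$ acts on $w_{\Lambda-\rho_n}$ by $u_j(\nabla)$, where
\[
\nabla=\partial_z+p_{-1}+\frac{n\rho}{z}-\Lambda(z)
=z^{-n\rho}\cdot\Big(\partial_z+z^{-n}\big(p_{-1}-z^n\Lambda(z)\big)\Big).
\]
The second expression shows that $\nabla$ lies in $\Op^{\ord_n}$, with residue $P(-z^n\Lambda(z))\bmod z^n=\varpi(-\Lambda)$. Together with \eqref{eq:key} and Lemma \ref{l:res}, this shows that the elements
\[
u_{j,k}-u_{j,k}(\nabla),\qquad 1\leq j\leq\ell,\quad k<n,
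\]
annihilate $V$. They are central and $V$ generates $\bM(V)$, so they annihilate $\bM(V)$. By Lemma \ref{l:res}, they topologically generate the ideal of $\Op^{\ord_n,\varpi(-\Lambda)}$ in $\bC[\Op]$. Since the annihilator of a smooth module is closed, the theorem follows. \qed

\sssec{Aside: arbitrary modules}
The argument also identifies the action when $V$ has no central character. By \eqref{eq:key}, every $\bM(V)$ is supported on $\Op^{\ord_n}$; this is the theorem of Beilinson and Drinfeld. Let $\iota$ be the involution of $(\fh^*/W)_n$ induced by $-1$ on $\fh^*$. For $0\leq k<n$, \S\ref{sss:scalar} shows that the function $C_{j,k}\in\cZ(\fg_n)\simeq\bC[(\fh^*/W)_n]$ agrees with the $(j,k)$ coordinate of $\iota$ on the image of $\varpi$. This image is dense, because $\fh^*\to\fh^*/W$ is generically \'etale. Hence, for every $f\in\bC[(\fh^*/W)_n]$, the function $f\circ\Res_n$ acts on $\bM(V)$ as the endomorphism induced by $f\circ\iota\in\cZ(\fg_n)$.

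\section{Highest weight vectors and the Miura transformation}\label{s:Verma}

\ssec{Proof of Lemma \ref{l:Verma}}
The map $\Phi$ reverses products and sends $\fn_{<0}$ into $\fn_n[z^{-1}]$. Therefore $\Phi(\fn_{<0}U(\fg_{<0}))$ kills $w_\Lambda$. For $h\in\fh$, formula \eqref{eq:Phi} shows that $\Phi(h_{-k})$ multiplies $w_\Lambda$ by $\partial^{(k-1)}\langle\Lambda(z),h\rangle$. By \eqref{eq:hc} and Theorem \ref{t:FF}(ii),
\[
\Phi(S_j)\,w_\Lambda=\Phi(\hc(S_j))\,w_\Lambda=\hc(S_j)[\Lambda(z)]\,w_\Lambda
=v_j\big(\partial_z+p_{-1}-\Lambda(z)\big)\,w_\Lambda,
\]
as claimed. \qed

\ssec{Aside: the normalization in Theorem \ref{t:FF}}\label{ss:normalization}
This subsection only matches conventions. In \cite[\S\S6.1, 7.1, 8.3]{Fr2}, the Feigin--Frenkel isomorphism is built from an action of $\hfg$ on $F\otimes U(\fh_{<0})$, where $F=\bigoplus_{d\geq0}F_d$ is a Fock space with vacuum $|0\rangle\in F_0$. The vector $S_j$ satisfies
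\[
S_j\cdot(|0\rangle\otimes1)=|0\rangle\otimes Q_j,\qquad\text{where}\quad Q_j[b]=v_j(\partial_z+p_{-1}-b).
\]
This is the normalization of \cite[Theorem 8.3.3]{Fr2}, which is the one adopted in \cite[\S3.1]{Kam}. For $e\in\fn$, $h\in\fh$ and $k\geq1$, the elements $e_{-k}$ and $h_{-k}$ act by operators of the form $E\otimes1$ and $H\otimes1+1\otimes h_{-k}$, where $E$ and $H$ raise the degree by $k$ \cite[\S6.1]{Fr2}. So modulo $F_{>0}\otimes U(\fh_{<0})$, the algebra $\fn_{<0}$ acts by zero and $\fh_{<0}$ acts by multiplication on the second factor. Now \eqref{eq:hc} gives $Q_j=\hc(S_j)$, which is Theorem \ref{t:FF}(ii).

\section{Poles of fields on induced modules}\label{s:poles}

\ssec{Proof of Proposition \ref{p:poles}}
By \eqref{eq:Phi}, the pole of $\Phi(x_{-k})$ has order at most $n+k-1\leq nk$. This proves the first assertion.

We prove the congruence by induction on $d$, for all $w\in V$ at once. The case $d=0$ is trivial. By linearity, we may take $A=x_{-k}B$ with $k\geq1$ and $B$ of degree $d-k$. On $V$, the series $\partial^{(k-1)}x_-(z)$ acts as $\Phi(x_{-k})$. Hence \eqref{eq:Y} gives
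\[
z^{nd}\,Y(A,z)\,w
=z^{nk}\big(\partial^{(k-1)}x_+(z)\big)\cdot z^{n(d-k)}Y(B,z)\,w
\;+\;z^{n(d-k)}Y(B,z)\cdot z^{nk}\Phi(x_{-k})\,w.
\]
By induction, $z^{n(d-k)}Y(B,z)w$ is a power series in $z$, and so is $\partial^{(k-1)}x_+(z)$ by definition. The first summand is therefore divisible by $z^{nk}$, hence by $z^n$. In the second summand, $z^{nk}\Phi(x_{-k})w$ is a polynomial in $z$ with coefficients in $V$. Applying the induction hypothesis to each coefficient, we obtain
\[
z^{nd}\,Y(A,z)\,w\equiv z^{nd}\,\Phi(B)\,\Phi(x_{-k})\,w=z^{nd}\,\Phi(A)\,w\pmod{z^n\,\bM(V)\bb{z}}.
\]
This completes the induction. \qed

\ssec{An example}
Let $\fg=\mathfrak{sl}_2$ and $n=2$. Then $S_1=e_{-1}f_{-1}+\frac14h_{-1}^2-\frac12h_{-2}$, and the central elements of \S\ref{sss:central} are
\[
C_{1,0}=f_1e_1+\tfrac14h_1^2,\qquad C_{1,1}=f_0e_1+f_1e_0+\tfrac12h_0h_1+h_1.
\]
Put $a_m=\Lambda(h_m)$. Then $C_{1,0}+C_{1,1}z$ acts on $M(\Lambda)$ by $\frac14\big(a_1+(a_0+2)z\big)^2\bmod z^2$. This is $\varpi(-\Lambda-\rho_2)$, in agreement with Theorem \ref{t:main}.

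\end{document}
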